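\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\F{\mathbf{F}}
\def\P{\mathbf{P}}
\def\OO{\mathcal{O}}
\def\mm{\mathfrak{m}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title[Random tridiagonal matrices are determined by their spectra]{Random tridiagonal sign matrices are\\determined by their spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $M$ be a random symmetric tridiagonal matrix with entries $\pm1$.
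  We prove that with high probability the spectrum of $M$ determines $M$, among such matrices, up to conjugation by a signed permutation.
  This is the tridiagonal analogue of Vu's fingerprint conjecture.
  We also prove the corresponding statement for the one-dimensional Anderson model with any finitely supported single-site law and generic coupling.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a random symmetric $n\times n$ matrix with entries in a fixed finite set.
It is a basic problem to decide whether the eigenvalues of $M$ determine $M$ up to the obvious symmetries.
For the adjacency matrix of a random tree they do not, by a theorem of Schwenk~\cite{schwenk}.
For a random graph they are expected to: this is Haemers's conjecture (see \cite{vDH}).
Koval and Kwan~\cite{KK} found exponentially many graphs that are determined by their spectra,
and Xiang~\cite{xiang} recently proved that almost every graph is determined by two spectra, its own and that of its complement.
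The version for sign matrices is due to Vu (see \cite{vu}).

\begin{conjecture}[Vu]
  \label{vu-conj}
  A proportion $1-o(1)$ of symmetric $n\times n$ matrices with entries $\pm1$ are determined by their spectra, up to conjugation by signed permutation matrices.
\end{conjecture}

The same gap between two spectra and one appears for tridiagonal matrices, the classical setting of inverse spectral theory.
For $v\in\R^n$ let $H(v)$ be the tridiagonal matrix with $v$ on the diagonal and $1$'s on the two adjacent diagonals,
and let $\phi_v(x)=\det(x-H(v))$.
Every symmetric tridiagonal sign matrix is conjugate to some $H(v)$ by a diagonal sign matrix.
The remaining symmetry is reversal: if $v^*=(v_n,\dots,v_1)$ then $\phi_{v^*}=\phi_v$.
By results of Hochstadt~\cite{hoch74,hoch79}, following Borg~\cite{borg},
$v$ is determined by $\phi_v$ together with either a second spectrum or half of the entries of $v$.
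One spectrum is not enough in general, as a generic polynomial equals $\phi_v$ for $n!$ complex vectors $v$ (Friedland~\cite{friedland}).
For random integer $v$, Bary-Soroker, Garzoni, and Sodin~\cite{BGS} studied the irreducibility of $\phi_v$,
but we know of no earlier result showing that $\phi_v$ typically determines $v$.

Our first theorem settles the tridiagonal analogue of Conjecture~\ref{vu-conj}.
The second treats the Anderson model with other single-site laws.

\begin{theorem}
  \label{main-signs}
  Let $v\in\{\pm1\}^n$ be uniformly random.
  With probability $1-O(e^{-cn^{1/2}})$, the only $w\in\{\pm1\}^n$ such that
  \[
    \phi_w\equiv\phi_v \pmod 8
  \]
  are $v$ and $v^*$, and these can be computed from $\phi_v \bmod 8$ in polynomial time.
\end{theorem}

\begin{theorem}
  \label{main-general}
  Let $\mu$ be a probability measure on $\R$ with finite support $A$, where $|A|\geq2$.
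  Let $\lambda\in\R$, and assume that either
  \begin{enumerate}[\upshape(i)]
    \item $\lambda$ is transcendental over $\Q(A)$, or
    \item $A\subset\Z$ and $\lambda$ is a nonzero multiple of $2^r$, for an integer $r$ such that $4^r>2(\max A-\min A)$.
  \end{enumerate}
  Let $v\sim\mu^n$.
  With probability $1-O(e^{-cn^{1/2}})$, the only $w\in A^n$ such that $H(\lambda w)$ and $H(\lambda v)$ have the same spectrum are $v$ and $v^*$.
  The constants depend only on $\mu$.
\end{theorem}

Conjecture~\ref{vu-conj} itself remains open, and our method does not apply to it.

\subsection{Method}

We expand $\phi_{\lambda v}$ in powers of $\lambda$ and regard $\lambda$ as a $2$-adically small parameter.
The path is bipartite, so the terms of odd and even order can be read off separately.
For this reason $\lambda=2$, which corresponds to a diagonal of signs, is already small enough.

As is familiar from the continuous theory~\cite{borg,PT}, the term of first order sees exactly the even part $v+v^*$.
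This typically leaves exponentially many candidates for $v$.
The term of second order gives a system of quadratic equations for the odd part.
We show that in characteristic $2$ this system becomes a single equation
\[
  u(u+s)=0
\]
in the group algebra of a cyclic group, where $s$ is the reduction of the even part and $u$ is the reduction of the difference between two candidates.
The solutions $u=0$ and $u=s$ correspond to $v$ and $v^*$.

There may be many other solutions, since the group algebra has zero divisors.
However, if $v_i$ and $v_{n+1-i}$ both take the least possible value then they are determined by their sum, so $u_i=0$.
We prove that a nontrivial solution is unlikely to vanish at all such indices.
The argument may be compared with Kogler's proof of the Odlyzko--Poonen conjecture~\cite{kogler},
which also compares a random sequence with its reversal.
The plan of reducing modulo $2$ to a short list of candidates, and then eliminating them, is in the same spirit.

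\subsection{The local problem}

Let $k$ be a finitely generated field of characteristic $2$, and let $\Sigma$ be a finite additive subgroup of $k$.
Put
\[
  N=n+1,\qquad m=\lfloor n/2\rfloor,\qquad R=k[q]/(q^N-1).
\]
Call $u\in R$ \emph{symmetric} if it has the form
\[
  u=\sum_{i=1}^m u_i(q^i+q^{-i}).
\]
We identify the space of symmetric elements with $k^m$.

Fix $\rho,\alpha\in(0,1)$, and choose a random set $Z\subset[m]$ and a random $s\in\Sigma^m$ as follows.
Independently for each $i\in[m]$, with probability $\rho$ put $i$ in $Z$ and set $s_i=0$.
Otherwise draw $s_i$ from a law on $\Sigma$ which has no atom larger than $1-\alpha$.

\begin{theorem}
  \label{local}
  With probability $1-O(e^{-cN^{1/2}})$, there is no $u\in\Sigma^m$ which vanishes on $Z$ and satisfies either
  \begin{enumerate}[\upshape(a)]
    \item $us=0$ and $u\neq0$, or
    \item $u(u+s)=0$ and $u\notin\{0,s\}$.
  \end{enumerate}
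  The products are taken in $R$, and the constants depend only on $k,\Sigma,\rho,\alpha$.
\end{theorem}

\subsection{Exceptional matrices}

Neither Theorem~\ref{main-signs} nor Theorem~\ref{main-general} holds for all $v$.
Suppose $n+1=ar$ with $a,r\geq3$.
Choose $p\in\R^{a-1}$ and $y\in\R^{r-1}$, neither of them a palindrome, and let
\[
  v=(p,y_1,p,y_2,\dots,y_{r-1},p),
  \qquad
  w=(p^*,y_1,p^*,y_2,\dots,y_{r-1},p^*).
\]
Then $w\notin\{v,v^*\}$, but $\phi_w=\phi_v$.
To see this, let $p'$ and $p''$ be $p$ with its first or last entry deleted.
Taking the Schur complement of the $r$ copies of $x-H(p)$ shows that $\phi_v/\phi_p^r$ is the determinant of the tridiagonal matrix with diagonal entries $x-y_i-(\phi_{p'}+\phi_{p''})/\phi_p$ and off-diagonal entries $-1/\phi_p$.
This matrix does not change when $p$ is reversed.

\subsection{Other couplings}

We expect Theorem~\ref{main-general} to hold for every $\lambda\neq0$, with an exponentially small error.
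The simplest case we cannot treat is $A=\{0,1\}$ and $\lambda=1$, where $\lambda$ is not small at any prime.
It would also be good to have a version for boxes in $\Z^d$.

\subsection{Notation}

We write $[m]=\{1,\dots,m\}$, and $N$ and $m$ are always related to $n$ as above.
The letter $c$ denotes a positive constant, not necessarily the same at each occurrence, and $X\lesssim Y$ means $X=O(Y)$.
Constants are independent of $n$, so in proving probability bounds we may assume $n$ is large.

\section{Global to local via the prime 2}

We first deduce Theorems~\ref{main-signs} and \ref{main-general} from Theorem~\ref{local}.
For $j\geq1$ let $P_j\in\Z[x]$ be the characteristic polynomial of the path with $j-1$ vertices.
It is monic of degree $j-1$, all its monomials have degree congruent to $j-1$ mod $2$, and
\begin{equation}
  \label{cheb}
  P_j(z+z^{-1})=\frac{z^j-z^{-j}}{z-z^{-1}}.
\end{equation}
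Expanding the determinant in the diagonal entries gives, for $b\in\R^n$,
\begin{equation}
  \label{expansion}
  \phi_{\lambda b}=\sum_{j=0}^n(-\lambda)^jF_j(b),
\end{equation}
where $F_0=P_N$ and
\[
  F_j(b)=\sum_{0<i_1<\dots<i_j<N}b_{i_1}\cdots b_{i_j}\,P_{i_1}P_{i_2-i_1}\cdots P_{N-i_j}.
\]
Every monomial of $F_j(b)$ has degree congruent to $n-j$ mod $2$.
Hence the sum over odd $j$ and the sum over even $j$ in \eqref{expansion} involve disjoint sets of monomials.

\begin{lemma}
  \label{linear}
  Each entry of $b+b^*$ is an integer linear combination, not depending on $b$, of the coefficients of $F_1(b)$.
\end{lemma}
\begin{proof}
  By \eqref{cheb}, $P_iP_{N-i}=\sum_{j=1}^iP_{N+1-2j}$ for $i\leq N/2$. Therefore
  \[
    F_1(b)=\sum_{1\leq j\leq N/2}(b_j+b_{j+1}+\dots+b_{N-j})\,P_{N+1-2j}.
  \]
  The polynomials $P_j$ form a $\Z$-basis of $\Z[x]$, so each sum $b_j+\dots+b_{N-j}$ is an integer combination of the coefficients of $F_1(b)$.
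  The entries of $b+b^*$ are integer combinations of these sums.
\end{proof}

Now consider $F_2(b)$.
Substitute $x=z+z^{-1}$, multiply by $z^N(z-z^{-1})^3$, and put $q=z^2$.
Reducing the result modulo $q^N-1$, we obtain
\[
  \Psi(b)=\sum_{0<i<j<N}b_ib_j\,(q^i-1)(q^{j-i}-1)(q^{N-j}-1) \bmod (q^N-1).
\]
Thus the coefficients of $\Psi(b)$ are fixed integer combinations of those of $F_2(b)$.
This formula defines $\Psi$ over any commutative ring, and $\Psi(b^*)=\Psi(b)$.
Let
\[
  \Psi(b,u)=\Psi(b+u)-\Psi(b)-\Psi(u)
\]
be the associated bilinear map.

Identify $b\in k^n$ with $\sum_{i=1}^nb_iq^i\in R$.
Reversal then corresponds to $q\mapsto q^{-1}$.
A vector $u$ is symmetric if and only if $u^*=u$ and, when $N$ is even, $u_{N/2}=0$.
In particular $b+b^*$ is always symmetric.

\begin{lemma}
  \label{quadratic}
  Let $k$ have characteristic $2$, let $b,u\in k^n$ with $u$ symmetric, and let $s=b+b^*$.
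  Then, in $R$,
  \[
    \Psi(b,u)=us
    \qquad\text{and}\qquad
    \Psi(u)=u^2.
  \]
\end{lemma}
\begin{proof}
  Let $t_i=q^i+q^{-i}$. In $R$ we have
  \[
    (q^i-1)(q^{j-i}-1)(q^{N-j}-1)=t_i+t_j+t_{i-j}.
  \]
  The right-hand side is symmetric in $i$ and $j$ and vanishes when $i=j$. Hence
  \begin{align*}
    \Psi(b,u)
     & =\sum_{i,j}b_iu_j(t_i+t_j+t_{i-j})                               \\
     & =(b+b^*)\sum_ju_j+(u+u^*)\sum_ib_i+bu^*+b^*u.
  \end{align*}
  Since $u$ is symmetric, $\sum_ju_j=0$ and $u+u^*=0$, so $\Psi(b,u)=us$.
  Similarly,
  \begin{align*}
    \sum_{i<j}u_iu_j(t_i+t_j) & =\sum_iu_it_i\sum_{j\neq i}u_j=\sum_iu_i^2t_i=0, \\
    \sum_{i<j}u_iu_jt_{i-j}   & =uu^*-\sum_iu_i^2=u^2,
  \end{align*}
  where in the last step of each line the terms $i$ and $N-i$ cancel.
  Adding these gives $\Psi(u)=u^2$.
\end{proof}

The next proposition is where Theorem~\ref{local} is used.
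For Theorem~\ref{main-signs} one needs only the case $\OO=\Z_{(2)}$, $A=\{0,1\}$.

\begin{proposition}
  \label{unique}
  Let $\OO\subset\R$ be a valuation ring whose maximal ideal $\mm$ contains $2$.
  Let $\mu$ be a probability measure with finite support $A\subset\OO$.
  Assume that $\min A=0$ and that $A$ contains a unit of $\OO$.
  Let $b\sim\mu^n$.
  With probability $1-O(e^{-cn^{1/2}})$, the only $b'\in A^n$ such that
  \begin{enumerate}[\upshape(1)]
    \item $b'+b'^*=b+b^*$, and
    \item $\Psi(b')\equiv\Psi(b)\pmod{\gamma\mm}$ for every nonzero $\gamma\in A-A$
  \end{enumerate}
  are $b$ and $b^*$.
\end{proposition}
\begin{proof}
  Let $\Sigma$ be the additive subgroup of $\OO/\mm$ generated by the residues of the elements of $A$ and of those quotients $\gamma'/\gamma$, with $\gamma,\gamma'\in A-A$ and $\gamma\neq0$, which lie in $\OO$.
  It is finite because $\OO/\mm$ has characteristic $2$.
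  Let $k$ be the field generated by $\Sigma$, and let $s$ be the reduction of $b+b^*$.

  For each $i\in[m]$ such that $b_i=b_{N-i}=0$, toss an independent fair coin to decide whether to put $i$ in $Z$.
  Thus $i\in Z$ with probability $\rho=\mu(0)^2/2$.
  Given $i\notin Z$, both $s_i=0$ and $s_i\neq0$ have positive probability, since $A$ contains $0$ and a unit.
  Hence Theorem~\ref{local} applies, and we may assume its conclusion.

  Suppose $b'\notin\{b,b^*\}$ satisfies (1) and (2).
  Let
  \[
    \delta=b'-b,\qquad \delta'=b'-b^*.
  \]
  These vectors are nonzero.
  By (1) we have $\delta^*=-\delta$ and $\delta'^*=-\delta'$, so in particular their middle entries vanish when $N$ is even.
  They also vanish on $Z$: if $i\in Z$ then $b'_i+b'_{N-i}=0$, and both terms are nonnegative.

  Suppose first that $\delta\equiv0\pmod\mm$.
  Since $\OO$ is a valuation ring, some nonzero entry $\gamma$ of $\delta$ divides all the others.
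  Write $\delta=\gamma e$ and let $u$ be the reduction of $e$.
  Then $u$ is symmetric, nonzero, has entries in $\Sigma$, and vanishes on $Z$.
  By (2),
  \[
    \gamma\Psi(b,e)+\gamma^2\Psi(e)\equiv0\pmod{\gamma\mm}.
  \]
  Dividing by $\gamma$ and using $\gamma\in\mm$ and Lemma~\ref{quadratic}, we get $us=0$.
  This is excluded by Theorem~\ref{local}(a).
  If $\delta'\equiv0\pmod\mm$ we argue in the same way with $b^*$ in place of $b$, which changes neither $s$ nor $\Psi(b)$.

  In the remaining case let $u$ be the reduction of $\delta$.
  Then $u+s$ is the reduction of $\delta'$, so $u\notin\{0,s\}$.
  By (2) and Lemma~\ref{quadratic}, $us+u^2=0$.
  This is excluded by Theorem~\ref{local}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-signs}]
  Write $v_i=2b_i-1$, so that $b\in\{0,1\}^n$ is uniformly random.
  By \eqref{expansion},
  \[
    \phi_v(x-1)=\phi_{2b}(x)\equiv F_0-2F_1(b)+4F_2(b)\pmod 8.
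  \]
  Separating the monomials of odd and even degree, we recover $F_1(b)$ mod $4$ and $F_2(b)$ mod $2$.
  The entries of $b+b^*$ lie in $\{0,1,2\}$, so by Lemma~\ref{linear} we recover $b+b^*$ exactly.
  We also recover $\Psi(b)$ mod $2$.
  By Proposition~\ref{unique} with $\OO=\Z_{(2)}$, with probability $1-O(e^{-cn^{1/2}})$ the only vectors in $\{0,1\}^n$ consistent with these data are $b$ and $b^*$.

  To find them, choose any $a\in\{0,1\}^n$ with $a+a^*=b+b^*$, and let $s=a+a^*\bmod2$.
  The vectors $b'\in\{0,1\}^n$ with $b'+b'^*=a+a^*$ are precisely those congruent to $a+u$ mod $2$ for some symmetric $u\in\F_2^n$ whose support is contained in that of $s$.
  By Lemma~\ref{quadratic}, the condition $\Psi(b')\equiv\Psi(b)\pmod2$ reads
  \[
    u^2+us=\Psi(b)-\Psi(a)\qquad\text{in}~\F_2[q]/(q^N-1).
  \]
  The left-hand side is $\F_2$-linear in $u$, so we can solve for $u$ by Gaussian elimination.
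\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-general}]
  Translating $A$ translates all the spectra by the same amount, so assume $\min A=0$.
  It suffices to show that, after rescaling $A$ and $\lambda$, the equation $\phi_{\lambda b'}=\phi_{\lambda b}$ with $b,b'\in A^n$ implies conditions (1) and (2) of Proposition~\ref{unique}.

  In case (i), let $\OO$ be the valuation ring of an extension of the $2$-adic valuation to $\Q(A)$.
  Some positive $a\in A$ divides all the elements of $A$ in $\OO$.
  Replace $A$ by $A/a$ and $\lambda$ by $\lambda a$, so that $1\in A\subset\OO$.
  Since $\lambda$ is transcendental over $\Q(A)$, \eqref{expansion} shows that $F_j(b')=F_j(b)$ for all $j$.
  Hence (1) and (2) hold.

  In case (ii), let $\OO=\Z_{(2)}$.
  Halving $A$ and doubling $\lambda$ as often as necessary, we may assume $A$ contains an odd integer.
  Comparing the sums over odd and even $j$ in \eqref{expansion} separately, we find that
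  \[
    F_1(b')\equiv F_1(b),\qquad F_2(b')\equiv F_2(b)\pmod{\lambda^2}.
  \]
  Now $4^r$ divides $\lambda^2$ and exceeds $2\max A$, so (1) follows from Lemma~\ref{linear}.
  No nonzero $\gamma\in A-A$ is divisible by $4^r$, so $4^r\in\gamma\mm$, and (2) follows.
\end{proof}

\begin{remark}
  The modulus $8$ in Theorem~\ref{main-signs} cannot be replaced by $4$, because $\phi_v$ mod $4$ depends only on $v+v^*$.
\end{remark}

\begin{remark}
  If $N$ is an odd prime and $2$ and $-1$ generate $(\Z/N\Z)^\times$ then there are no exceptional $v$ in Theorem~\ref{main-signs}.
  Indeed, a nonzero symmetric $u\in\F_2[q]/(q^N-1)$ vanishes at $q=1$, so it is nonzero at some primitive $N$th root of unity in $\overline{\F}_2$.
  Its zeros are closed under squaring and inversion, so it is nonzero at all of them.
  Thus a product of two nonzero symmetric elements is never zero.
\end{remark}

\section{The local problem, part 1: solutions of small rank}

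It remains to prove Theorem~\ref{local}, and from now on $k,\Sigma,\rho,\alpha,Z,s$ are as in that theorem.
For $u\in R$ define the \emph{rank} $\rk u=\dim_k uR$, and let the \emph{weight} $\wt u$ be the number of nonzero coefficients of $u$ in the basis $1,q,\dots,q^{N-1}$.
We regard these coefficients as arranged in a cycle.
For an ideal $I$ of $R$, let $I^+\leq k^m$ be the space of symmetric elements of $I$.

The first lemma collects some standard facts about cyclic codes (see \cite{MS}).
Part (3) is the discrete uncertainty principle (cf.~\cite{DS}).

\begin{lemma}
  \label{codes}
  Let $I$ be an ideal of $R$ of dimension $d$, and let $\ell=\min(\lceil d/2\rceil,m)$.
  \begin{enumerate}[\upshape(1)]
    \item The annihilator $\Ann I$ has dimension $N-d$.
    \item If $d$ consecutive coefficients of $u\in I$ vanish then $u=0$.
    \item Every nonzero $u\in R$ satisfies $\rk u\cdot\wt u\geq N$.
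    \item An element of $I^+\leq k^m$ is determined by its first $\ell$ coordinates, and also by its last $\ell$ coordinates.
    \item $(\Ann I)^+$ has codimension at least $(d-3)/2$ in $k^m$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We have $I=gR$ for some factorization $q^N-1=gh$ with $\deg h=d$, and $\Ann I=hR$.
  This gives (1).
  In (2), after multiplication by a power of $q$ the element $u$ is represented by a multiple of $g$ of degree less than $N-d=\deg g$, so it is zero.
  Part (3) follows from (2) with $I=uR$ by averaging over all windows of length $\rk u$.
  In (4) we may assume $\ell=\lceil d/2\rceil$.
  If the first or last $\ell$ coordinates of a symmetric element vanish then so do at least $2\ell\geq d$ consecutive coefficients, centred at $0$ or $N/2$, and (2) applies.
  Finally, by (1) and (4), $\dim(\Ann I)^+\leq(N-d+1)/2$, while $m\geq(N-2)/2$.
\end{proof}

We also use the following well-known lemma.

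\begin{lemma}[Odlyzko~\cite{odlyzko}]
  \label{odlyzko}
  Suppose $X\in k^t$ has independent coordinates, none of which has an atom larger than $1-\beta$.
  If $V\subset k^t$ is an affine subspace of codimension $r$ then $\P(X\in V)\leq(1-\beta)^r$.
\end{lemma}
\begin{proof}
  On $V$, some $r$ coordinates are determined by the others. Condition on the others.
\end{proof}

The lemma applies to $s$ with $\beta=\alpha(1-\rho)$.
Conditionally on $Z$, it applies to $(s_i)_{i\notin Z}$ with $\beta=\alpha$.

For fixed nonzero $u\in\Sigma^m$, let $E_u$ be the event that $u$ vanishes on $Z$ and $us\in\{0,u^2\}$.

\begin{proposition}
  \label{small-rank}
  There is a constant $\theta>0$ such that, with probability $1-O(e^{-cN^{1/2}})$, the event $E_u$ fails for every nonzero $u\in\Sigma^m$ with $\rk u\leq\theta N$.
\end{proposition}
\begin{proof}
  The probability that $u$ vanishes on $Z$ is $(1-\rho)^{(\wt u)/2}$.
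  If $us\in\{0,u^2\}$ then $s$ or $s+u$ lies in $(\Ann uR)^+$, which by Lemmas~\ref{codes}(5) and \ref{odlyzko} has probability $O(e^{-c\rk u})$.
  Hence there is a constant $\kappa>0$ such that
  \begin{equation}
    \label{Eu}
    \P(E_u)\lesssim\exp(-2\kappa\max(\rk u,\wt u)).
  \end{equation}

  We now count the possibilities for $u$.
  The difference of two elements of rank at most $d$ has rank at most $2d$.
  By Lemma~\ref{codes}(2), an element of rank at most $d$ is therefore determined by its coefficients in any window of length $D=\min(2d,N)$.

  Let $\eps>0$ be a small constant, and consider first those $u$ with $\wt u\leq\eps N$ and $\rk u=d$.
  By averaging, some window of length $D$ contains at most $\eps D$ nonzero coefficients.
  The number of such $u$ is thus at most
  \[
    N\sum_{j\leq\eps D}\binom Dj|\Sigma|^j\leq Ne^{\kappa d},
  \]
  provided $\eps$ is small enough in terms of $\kappa$ and $|\Sigma|$.
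  By \eqref{Eu} and Lemma~\ref{codes}(3), the sum of $\P(E_u)$ over all nonzero $u$ with $\wt u\leq\eps N$ is
  \[
    \lesssim\sum_{d=1}^NN\exp(\kappa d-2\kappa\max(d,N/d))\leq N^2e^{-\kappa N^{1/2}}.
  \]

  Next consider those $u$ with $\wt u>\eps N$ and $\rk u\leq\theta N$.
  There are at most $|\Sigma|^{2\theta N}$ of them, and $\P(E_u)\lesssim e^{-2\kappa\eps N}$ for each.
  If $2\theta\log|\Sigma|\leq\kappa\eps$ then their total contribution is $O(e^{-\kappa\eps N})$.
\end{proof}

\section{The local problem, part 2: solutions of large rank}

There are too many elements of large rank to treat them one at a time.
We take a union bound over the ideals they generate instead, using the divisor bound for polynomials.

\begin{lemma}
  \label{ideals}
  The ring $R$ has $e^{o(N)}$ ideals.
\end{lemma}
\begin{proof}
  The ideals correspond to the monic divisors of $q^N-1$ in $k[q]$.
  The coefficients of these divisors lie in the algebraic closure of $\F_2$ in $k$, which is a finite field $\F_Q$ because $k$ is finitely generated.
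  Fix $t\geq1$.
  There are at most $Q^{t+1}$ monic irreducible factors of degree at most $t$, and there are at most $N/t$ of larger degree, counted with multiplicity.
  Hence the number of divisors is at most $(N+1)^{Q^{t+1}}2^{N/t}$, and $t$ is arbitrary.
\end{proof}

For an ideal $I$, let $I_Z$ be the space of elements of $I^+$ which vanish on $Z$.
We view it as a subspace of $k^{[m]\setminus Z}$.
The dimensions of $I^+$ and $(\Ann I)^+$ may add up to about $m$.
The next lemma shows that the vanishing conditions remove a larger proportion of this total than they do of $m$.
The reason is that the smaller of the two ideals has two almost disjoint determining sets of coordinates.

\begin{lemma}
  \label{large-rank}
  Fix $\theta>0$.
  Let $I$ be an ideal of dimension $d$, where $\theta N\leq d\leq N/2$, and let $J=\Ann I$.
  Then
  \[
    \P(s\in I_Z+J_Z)\lesssim e^{-cN},
  \]
  where the constants do not depend on $I$.
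\end{lemma}
\begin{proof}
  Let $\eta=\rho(1-\rho)\theta/16$.
  Let $L$ and $L'$ be the first and last $\lceil d/2\rceil$ elements of $[m]$.
  Since $d\leq N/2$, we have $|L\cap L'|\leq2$.

  Reveal $Z\cap L$, and let $W$ be the space of elements of $I^+$ which vanish on $Z\cap L$.
  By Lemma~\ref{codes}(4), $\dim W\leq|L\setminus Z|$, and the coordinate functionals indexed by $L'$ span the dual of $W$.
  Choose a basis from among them and discard the indices in $L$.
  This gives a set $T\subset L'\setminus L$, depending only on $Z\cap L$, such that
  \[
    \dim W-2\leq|T|\leq\dim W
  \]
  and the coordinates in $T$ are linearly independent on $W$.
  Therefore
  \[
    \dim I_Z\leq\dim W-|T\cap Z|\leq|T\setminus Z|+2.
  \]
  By Hoeffding's inequality, applied first to $Z\cap L$ and then conditionally to $Z\cap T$, with probability $1-O(e^{-cN})$ we have
  \[
    |L\setminus Z|\leq(1-\rho)d/2+\eta N,
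    \qquad
    |T\setminus Z|\leq(1-\rho)|T|+\eta N,
  \]
  and hence
  \[
    \dim I_Z\leq(1-\rho)^2d/2+2\eta N+2.
  \]

  An element of $J^+$ is determined by its first $\lceil(N-d)/2\rceil$ coordinates.
  So, again with probability $1-O(e^{-cN})$,
  \[
    \dim J_Z\leq(1-\rho)(N-d)/2+\eta N,
    \qquad
    m-|Z|\geq(1-\rho)N/2-\eta N.
  \]
  When all these inequalities hold, the codimension of $I_Z+J_Z$ in $k^{[m]\setminus Z}$ is at least
  \[
    \rho(1-\rho)d/2-4\eta N-2\geq4\eta N-2.
  \]
  The space $I_Z+J_Z$ depends only on $Z$, so we may condition on $Z$ and apply Lemma~\ref{odlyzko}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
  Let $\theta$ be as in Proposition~\ref{small-rank}, and assume the conclusion of that proposition.
  Let $u\in\Sigma^m$ vanish on $Z$.

  Suppose $u$ satisfies (a).
  Then $E_u$ holds, so the ideal $I=uR$ has dimension greater than $\theta N$, and $s\in(\Ann I)^+$.
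  For each fixed ideal $I$ of dimension greater than $\theta N$, this has probability $O(e^{-cN})$ by Lemmas~\ref{codes}(5) and \ref{odlyzko}.

  Suppose $u$ satisfies (b), and let $u'=u+s$.
  Then $u'$ is also a nonzero element of $\Sigma^m$ vanishing on $Z$, and $uu'=0$.
  Both $E_u$ and $E_{u'}$ hold, so both $u$ and $u'$ have rank greater than $\theta N$.
  By Lemma~\ref{codes}(1), $\rk u+\rk u'\leq N$, so after exchanging $u$ and $u'$ if necessary we may assume $\rk u\leq N/2$.
  With $I=uR$ and $J=\Ann I$ we have
  \[
    s=u+u'\in I_Z+J_Z.
  \]
  For each fixed ideal $I$ with $\theta N\leq\dim I\leq N/2$, this has probability $O(e^{-cN})$ by Lemma~\ref{large-rank}.

  By Lemma~\ref{ideals}, the sum of these probabilities over all $I$ is $e^{-cN+o(N)}$.
  Together with the error in Proposition~\ref{small-rank}, this is $O(e^{-cN^{1/2}})$.
\end{proof}

\begin{thebibliography}{Hoc79}

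\bibitem[BGS25]{BGS}
L.~Bary-Soroker, D.~Garzoni, and S.~Sodin,
\emph{Irreducibility of the characteristic polynomials of random tridiagonal matrices},
preprint (2025).

\bibitem[Bor46]{borg}
G.~Borg,
\emph{Eine Umkehrung der Sturm--Liouvilleschen Eigenwertaufgabe},
Acta Math. \textbf{78} (1946), 1--96.

\bibitem[DH03]{vDH}
E.~R. van Dam and W.~H. Haemers,
\emph{Which graphs are determined by their spectrum?},
Linear Algebra Appl. \textbf{373} (2003), 241--272.

\bibitem[DS89]{DS}
D.~L. Donoho and P.~B. Stark,
\emph{Uncertainty principles and signal recovery},
SIAM J. Appl. Math. \textbf{49} (1989), 906--931.

\bibitem[Fri77]{friedland}
S.~Friedland,
\emph{Inverse eigenvalue problems},
Linear Algebra Appl. \textbf{17} (1977), 15--51.

\bibitem[Hoc74]{hoch74}
H.~Hochstadt,
\emph{On the construction of a Jacobi matrix from spectral data},
Linear Algebra Appl. \textbf{8} (1974), 435--446.

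\bibitem[Hoc79]{hoch79}
H.~Hochstadt,
\emph{On the construction of a Jacobi matrix from mixed given data},
Linear Algebra Appl. \textbf{28} (1979), 113--115.

\bibitem[Kog26]{kogler}
C.~Kogler,
\emph{The Odlyzko--Poonen conjecture on irreducibility of random polynomials},
arXiv:2609.26771 (2026).

\bibitem[KK24]{KK}
I.~Koval and M.~Kwan,
\emph{Exponentially many graphs are determined by their spectrum},
Q. J. Math. \textbf{75} (2024), 869--899.

\bibitem[MS77]{MS}
F.~J. MacWilliams and N.~J.~A. Sloane,
\emph{The theory of error-correcting codes},
North-Holland, Amsterdam, 1977.

\bibitem[Odl88]{odlyzko}
A.~M. Odlyzko,
\emph{On subspaces spanned by random selections of $\pm1$ vectors},
J. Combin. Theory Ser. A \textbf{47} (1988), 124--133.

\bibitem[PT87]{PT}
J.~P\"oschel and E.~Trubowitz,
\emph{Inverse spectral theory},
Academic Press, Boston, 1987.

\bibitem[Sch73]{schwenk}
A.~J. Schwenk,
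\emph{Almost all trees are cospectral},
New directions in the theory of graphs, Academic Press, New York, 1973, pp.~275--307.

\bibitem[Vu21]{vu}
V.~H. Vu,
\emph{Recent progress in combinatorial random matrix theory},
Probab. Surv. \textbf{18} (2021), 179--200.

\bibitem[Xia26]{xiang}
Z.~Xiang,
\emph{Almost all graphs are determined by their generalized spectrum},
arXiv:2610.11047 (2026).

\end{thebibliography}
\end{document}
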